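\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Interior boundaries of small capacity]
{Embedded stable minimal surfaces whose interior boundary has small capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the effective removable singularity theorem of Colding and Minicozzi, theorem 0.3 of \cite{CM1}. They showed that an embedded stable minimal annulus, with its interior boundary curve in a small ball, is graphical away from its boundary. Our main result (Theorem \ref{t:main} below) is that it suffices for the interior boundary to have small \emph{logarithmic capacity}. The interior boundary may then have any number of components, scattered over the whole domain, and the surface may have any topology and area. We obtain the optimal rates, and we show by an example that the logarithmic threshold is the correct one.

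The distance to the center of the small ball will be replaced by a geometric mean of distances. Given points $y_1,\dots,y_N\in\RR^3$ and weights $m_i>0$ with $\sum m_i=1$, set
\begin{equation}\label{e:rho}
\rho(x)=\prod_{i=1}^N|x-y_i|^{m_i}\,.
\end{equation}
The essential feature of the next theorem is that its constant is independent of $N$, of the points, and of the weights.

\begin{Thm}\label{t:main}
There exists $C>1$ so: Let $\rho$ be as in \eqref{e:rho}, let $r_0>0$, and let $\Gamma\subset\overline{B}_R\subset\RR^3$ be a compact embedded stable minimal surface with
$\partial\Gamma\subset\partial B_R\cup\{\rho\le r_0\}$.
Then, for every $0<\tau\le1$, each component of
\[
B_{\tau R/C}\cap\Gamma\cap\{\rho>C\,r_0/\tau\}
\]
is a graph with gradient $\le\tau$. Moreover, if $x\in B_{R/2}\cap\Gamma$ and $\rho(x)>C\,r_0$, then
\begin{equation}\label{e:curv}
|A|(x)\le\frac{C}{R}+\frac{C\,r_0}{\rho(x)}\,\sum_{i=1}^N\frac{m_i}{|x-y_i|}\,.
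\end{equation}
\end{Thm}

The case $\rho=|x|$ gives the theorem of \cite{CM1}, without its topological hypotheses and with its constant $C_1(\tau)$ equal to $C/\tau$. In that case \eqref{e:curv} reads $|A|\le C\,(R^{-1}+r_0\,|x|^{-2})$. None of these rates can be improved; see Part \ref{p:ex}.

Recall that the logarithmic capacity, or transfinite diameter, of a compact set $K\subset\RR^3$ is (cf. \cite{PoSz})
\[
\capa(K)=\lim_{n\to\infty}\ \max_{y_1,\dots,y_n\in K}\ \prod_{i<j}|y_i-y_j|^{\frac{2}{n(n-1)}}\,.
\]
It is at most the diameter of $K$ and can be far smaller. Any $K$ with $\capa(K)<r_0$ lies in a set of the form $\{\rho\le r_0\}$, and we get:

\begin{Cor}\label{c:cap}
There exists $C>1$ so: Given a compact $K\subset\RR^3$, $r_0>\capa(K)$, and $0<\tau\le1$, there is a finite union $E$ of balls, whose radii add up to at most $C\,r_0/\tau$, with the following property. If $\Gamma\subset\overline B_R$ is a compact embedded stable minimal surface with $\partial\Gamma\subset\partial B_R\cup K$, then each component of $B_{\tau R/C}\cap\Gamma\setminus E$ is a graph with gradient $\le\tau$.
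\end{Cor}

For a concrete case, suppose that the interior boundary lies in balls $B_{r_i}(y_i)\subset B_R$. Taking $m_i$ proportional to $1/\log(2R/r_i)$, we see that Theorem \ref{t:main} applies with $r_0$ defined by
\begin{equation}\label{e:balls}
\frac{1}{\log(2R/r_0)}=\sum_{i=1}^N\frac{1}{\log(2R/r_i)}\,.
\end{equation}
In particular, $N$ balls of radius $r$ are allowed once $N$ is less than a small multiple of $\log(R/r)$. To see that one cannot do better, consider the catenoid
\begin{equation}\label{e:cat}
(\cosh s\,\cos t,\ \cosh s\,\sin t,\ s)\,.
\end{equation}
It is unstable, but exponentially small holes are enough to stabilize it:

\begin{Thm}\label{t:sharp}
For every large $N$ of the form $2n^2$, one can remove $N$ disks from the catenoid, each lying in a ball of radius $\e^{-N/200}$, so that the remaining surface $\Gamma$ is stable. If $E$ is any union of balls whose radii add up to at most $1/4$, then some component of $B_2\cap\Gamma\setminus E$ is not a graph with gradient $\le1$.
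\end{Thm}

Hence smallness of the sum in \eqref{e:balls} cannot be replaced by smallness of $\sum r_i^{\alpha}$ for any $\alpha>0$. More generally, it cannot be replaced by smallness of $\sum f(r_i)$ for any nondecreasing $f$ with $\liminf_{r\to0}f(r)\log(1/r)=0$.

Let us compare this with earlier work. The theorem of \cite{CM1} was extended to planar domains in \cite{CM2}. Meeks, P\'erez and Ros \cite{MePeRo} and, independently, Colding and Minicozzi \cite{CM2} proved that a stable surface which is complete away from one point is flat (cf. also \cite{GuLa}); this is a key ingredient here. In \cite{MePeRo}, isolated singularities and closed countable singular sets are removed from stable minimal laminations; see also \cite{Me}. Song \cite{So} gave a quantitative form of the result for an isolated singularity. The one-ball theorem without topological hypotheses follows from these results by compactness, so we regard it as known, and the rates in that case then come from elliptic theory on an annulus (cf. \cite{FeFlSe}). The same compactness argument handles a fixed number of balls, but with a constant that depends on this number. We know of no earlier estimate that is uniform in it. Under an area bound there is a much more complete theory, in all dimensions; see \cite{ScSi}, \cite{Wi}, \cite{MiXi}. No such bound is available in our setting.

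Two questions are left open. Compactness of $\Gamma$ is used in an essential way in Proposition \ref{p:sheet}, so we do not prove that sets of zero capacity are removable for laminations with nonproper leaves. We also do not treat higher dimensions.

The proof of Theorem \ref{t:main} is by induction on $N$. Away from one point, each sufficiently small ball carries at most half of the weight, so the inductive hypothesis applies there with room to spare. On any one scale, the surface is therefore close to a smooth stable surface with at most one singular point, and so it is almost flat. Embeddedness then makes its sheets single-valued, which prevents the tilt from accumulating over many scales.

\vskip2mm
In what follows, $\Gamma\subset\RR^3$ is a compact embedded minimal surface with smooth boundary, not necessarily connected, and $A$ is its second fundamental form. As in \cite{CM1}, stable surfaces are two-sided; they satisfy $\int|A|^2\psi^2\le\int|\nabla\psi|^2$ for all $\psi$ with compact support in the interior. Open balls in $\RR^3$ are written $B_r(x)$ and open disks in a plane $D_r(w)$; the center is omitted when it is the origin. Graphs are single-valued, over a subset of some plane. The angle between two planes is $\angle(\cdot,\cdot)\in[0,\pi/2]$. We say that $\Gamma$ is \emph{$\theta$-flat on $U$} if there is a plane $P$ with $\angle(T_x\Gamma,P)\le\theta$ for all $x\in\Gamma\cap U$. We fix $\theta_0=1/100$. Unless stated otherwise, $C$ is an absolute constant that may change from line to line.

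\setcounter{part}{0}
\numberwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}

\part{Potentials and sheets}\label{p:one}

In this part we show that an embedded minimal surface which is almost horizontal outside a set $\{\rho\le r_0\}$ is made up of single-valued graphs, and we estimate these graphs. Stability is not needed here.

\section{The sublevel sets of a potential}

A \emph{potential} is a function $g=c+\log\rho$, with $c\in\RR$ and $\rho$ as in \eqref{e:rho}. The $y_i$, which we take to be distinct, are its \emph{poles}. This class is invariant under similarities of $\RR^3$. Set
\[
\mu=\sum m_i\,\delta_{y_i}\,,\qquad E_a=\{g\le a\}\,,\qquad h(x)=\int\frac{d\mu(y)}{|x-y|}\,.
\]
Each $E_a$ is compact. On a minimal surface, away from the poles,
\begin{equation}\label{e:subh}
\Delta g=\int\frac{2\,|(x-y)^\perp|^2}{|x-y|^4}\,d\mu(y)\ge0\qquad\text{and}\qquad|\nabla g|\le h\,.
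\end{equation}
We will also use $g$ on the scale $t\ge0$, namely,
\[
g(x,t)=c+\int\log(t+|x-y|)\,d\mu(y)\,.
\]
This is increasing in $t$, $g(x,0)=g(x)$, and $g\le g(x,t)$ on $\overline B_t(x)$.

The \emph{content} $\cH(E)$ of a set $E$ is the infimum of the sum of the radii over all countable covers of $E$ by open balls. It is subadditive and does not increase under orthogonal projection. A $\Lambda$-Lipschitz map increases it by a factor of at most $2\Lambda$, and a segment of length $\ell$ has content $\ell/2$. Write
\[
\cH_a(x,t)=\cH(E_a\cap\overline B_t(x))\,.
\]
The first inequality below is a local form of Cartan's lemma, \cite{Ca}.

\begin{Lem}\label{l:cartan}
There exists $C_0$ so that for all $x$, $a$, and $t>0$
\begin{equation}\label{e:cartan}
\cH_a(x,t)\le C_0\,t\,\e^{a-g(x,t)}\,.
\end{equation}
If $g(x)\ge a+2$, then also
\begin{equation}\label{e:wiener}
\int_0^\infty\frac{\cH_a(x,t)}{t^2}\,dt\le C_0\,\e^{a-g(x)}\,,\qquad
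\int_0^\infty\frac{\cH_a(x,t)}{t^3}\,dt\le C_0\,\e^{a-g(x)}\,h(x)\,.
\end{equation}
\end{Lem}

\begin{proof}
Set $\lambda=g(x,t)-a$ and
\[
m=t\,\partial_t\lambda=\int\frac{t}{t+|x-y|}\,d\mu(y)\le\min\{1,\,t\,h(x)\}\,.
\]
The restriction $\mu'$ of $\mu$ to $B_{2t}(x)$ has mass at most $\bar m=\min\{1,3m\}$. Let $z\in\overline B_t(x)$. For $y\notin B_{2t}(x)$ we have $|z-y|\ge(t+|x-y|)/3$, and so
\[
\log\frac{t+|x-y|}{|z-y|}\le\frac{2t}{|z-y|}\le\frac{6t}{t+|x-y|}\,.
\]
Therefore
\begin{equation}\label{e:drop}
g(x,t)-g(z)\le6\,\bar m+\int\log\frac{3t}{|z-y|}\,d\mu'(y)\,.
\end{equation}
Set $H=3t\,\e^{8-\lambda/\bar m}$ and suppose that $H<3t$. By Vitali's covering lemma, the points $z$ with $\mu'(\overline B_r(z))>\bar m\,r/H$ for some $r>0$ form a set of content $\le6H$. For any other $z$,
\[
\int\log^+\frac{H}{|z-y|}\,d\mu'(y)=\int_0^H\mu'(\overline B_r(z))\,\frac{dr}{r}\le\bar m\,.
\]
For such $z$, the right side of \eqref{e:drop} is at most $7\bar m+\bar m\log(3t/H)<\lambda$, so $z\notin E_a$. We conclude that
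\[
\cH_a(x,t)\le C\,t\,\e^{-\lambda/\bar m}\,,
\]
and this is trivial when $H\ge3t$. It gives \eqref{e:cartan} for $\lambda\ge0$, while \eqref{e:cartan} is trivial for $\lambda<0$.

When $\lambda\ge2$, we have $\e^{-\lambda/\bar m}\le\bar m^2\,\e^{-\lambda}\le9\,m^2\,\e^{-\lambda}$. Since $d\lambda=m\,dt/t$, the two bounds for $m$ now give the two inequalities in \eqref{e:wiener}.
\end{proof}

A sublevel set may have complicated topology. We can remove this by raising the level a fixed amount:

\begin{Lem}\label{l:balls}
There exists $C_1>0$ so that each $E_a$ is covered by the interiors of finitely many pairwise disjoint closed balls contained in $E_{a+C_1}$.
\end{Lem}

\begin{proof}
Given $\epsilon>0$, cover $E_a$ by finitely many open balls $B_{r_i}(x_i)$ which meet $E_a$ and have $\sum r_i\le\cH(E_a)+\epsilon$. If two of them have intersecting closures, replace them by one ball which contains both and whose radius is at most the sum of theirs. After finitely many steps the closures are disjoint.

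Since $\cH(E_a)\le\cH_a(x_i,r_i)+\sum_{l\ne i}r_l$, we have $r_i\le\cH_a(x_i,r_i)+\epsilon$. If $r_i\ge2\epsilon$, then \eqref{e:cartan} gives $g(x_i,r_i)\le a+\log(2C_0)$, and this bounds $g$ on the closed ball. The other balls lie within $4\epsilon$ of $E_a$, hence in $E_{a+1}$ for $\epsilon$ small.
\end{proof}

\section{Almost horizontal embedded surfaces are made of sheets}

Fix a potential $g$. A \emph{sheet at $p\in\Gamma$ with radius $s$ and level $b$} is the graph $S\ni p$ of a $\frac1{10}$-Lipschitz function $u$ on a disk $D_s$, in some plane and centered at the projection of $p$, such that
\[
S\setminus E_b\subset\Gamma\setminus\partial\Gamma\,.
\]
Nothing is required of $S$ inside $E_b$. By invariance of domain, $S\setminus E_b$ is open in $\Gamma$, so $u$ solves the minimal surface equation there. Since $S$ is also closed in the cylinder over $D_s$, we have:

\vskip1mm\noindent
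(S) A connected subset of $\Gamma\setminus E_b$ which meets $S$ and projects into $D_s$ is contained in $S$.
\vskip1mm

The next proposition is where multi-valued graphs are ruled out.

\begin{Pro}\label{p:sheet}
There exists $C_2$ so: Suppose that $p\in\Gamma$, $g(p)>a+C_2$, $\partial\Gamma\cap B_r(p)\subset E_a$, and $\Gamma$ is $\theta_0$-flat on $B_r(p)\setminus E_a$. Then there is a sheet at $p$ with radius $r/100$ and level $a+C_2$.
\end{Pro}

\begin{proof}
Rotate so that the tangent planes are within $\theta_0$ of horizontal, and let $\pi$ be the vertical projection. We first number the layers of $\Gamma$, then show that each layer is a Lipschitz graph, and finally show that it has no holes outside of $E_{a+C_2}$.

Let $F\subset E_{a+C_1}$ be the union of the balls given by Lemma \ref{l:balls}. For $C_2$ large, \eqref{e:cartan} gives $r'\in(r/2,r)$ so that $\partial B_{r'}(p)$ misses $F$. Thus $U=B_{r'}(p)\setminus F$ is a ball with finitely many disjoint closed balls removed, and it is simply connected. The surface $\Gamma\cap U$ is closed in $U$, has no boundary, and is oriented by its upward normal. Counting intersections with sign, we get a locally constant integer-valued function $\kappa$ on $U\setminus\Gamma$ which increases by one at each upward crossing of $\Gamma$. On $\Gamma\cap U$, let $\kappa$ be its value just above.

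Call a segment \emph{steep} if it ascends with slope $>1/20$. A steep segment in $U$ can only cross $\Gamma$ transversely and upward. Hence, if a chain of steep segments in $U$ leads from $q$ to $q'$, then
\begin{equation}\label{e:order}
\kappa(q')\ge\kappa(q)\,,\quad\text{with strict inequality if }q'\in\Gamma\,.
\end{equation}

Set $a'=a+C_1+C'$, with $C'\ge2$ to be chosen, and call the points of $B_{r/4}(p)\setminus E_{a'}$ \emph{good}. We claim that \eqref{e:order} holds whenever $q$, $q'$ are good and $q'-q$ ascends with slope $>1/10$. Set $\ell=|q-q'|$, and let $\Delta$ be the disk of radius $\ell/100$ that bisects the segment $qq'$ orthogonally. For $z\in\Delta$, the segments $qz$ and $zq'$ are steep and lie in $B_{r/2}(p)$. On the part of the cone from $q$ to $\Delta$ that lies in $\overline B_t(q)\setminus B_{t/2}(q)$, central projection from $q$ to $\Delta$ is $(C\ell/t)$-Lipschitz. Summing over dyadic $t$ and using \eqref{e:wiener}, the points $z$ for which $qz$ meets $F$ form a set of content at most
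\[
C\,\ell\int_0^\infty\cH_{a+C_1}(q,t)\,t^{-2}\,dt\le C\,\ell\,\e^{-C'}\,.
\]
The same holds for $q'$. For $C'$ large, these two sets do not cover $\Delta$, and the claim follows. We take $C_2>C_1+C'$, so that $p$ is good.

Let $G$ be the set of good points $q\in\Gamma$ with $\kappa(q)=\kappa(p)$. By the claim, $G$ is the graph of a $\frac1{10}$-Lipschitz function on $\pi(G)$. Extend this function to the plane with the same Lipschitz constant, and let $S$ be the graph of the extension over $D_{r/100}(\pi(p))$.

Suppose that $q\in S$ and $g(q)>a+C_2$. Then $q\notin\partial\Gamma$, and it remains to see that $q\in\Gamma$. This is clear if $t=\dist(\pi(q),\pi(G))$ is zero, so suppose that $0<t\le r/100$. Choose $p'\in G$ with $|\pi(p')-\pi(q)|<2t$; the heights of $p'$ and $q$ differ by at most $t/5$. For $C_2$ large, \eqref{e:cartan} gives $\cH_{a'}(q,2t)<t/4$. Hence there is a vertical segment of good points, lying over some $w\in D_t(\pi(q))$, whose endpoints $z^\pm$ are at heights $q_3\pm t$. Both $p'-z^-$ and $z^+-p'$ ascend with slope $>1/10$, so the claim gives
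\[
\kappa(z^-)<\kappa(p)\le\kappa(z^+)\,.
\]
The segment therefore contains a point of $G$. This contradicts $|w-\pi(q)|<t$.
\end{proof}

\section{Estimates on a sheet}

We show next that a sheet is close to a smooth graph, with an error that is exponentially small in $g$. The comparison on dyadic disks in the proof is a familiar device from Schauder theory and from gradient potential estimates; cf. \cite{Wa}, \cite{Mi}.

\begin{Pro}\label{p:pde}
Let $S$ be a sheet at $p$ with radius $s$ and level $b$, given as the graph of $u$. There is a smooth function $v$ on $D_{s/2}$, solving the minimal surface equation wherever $|\nabla v|<1$, so that $|\nabla^iv|\le C(i)\,s^{1-i}$ for $i\ge1$ and
\begin{equation}\label{e:L1}
\int_{D_{s/2}}|u-v|\le C\,s^3\,\e^{b-g(p)}\,.
\end{equation}
Moreover, if $w\in D_{s/4}$ and $x=(w,u(w))$ satisfies $g(x)\ge b+2$, then
\begin{equation}\label{e:C2}
|\nabla u-\nabla v|(w)\le C\,\e^{b-g(x)}\,,\qquad|\nabla^2u-\nabla^2v|(w)\le C\,\e^{b-g(x)}\,h(x)\,.
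\end{equation}
\end{Pro}

\begin{proof}
Fix a smooth uniformly convex function $\Phi$ on $\RR^2$ which equals $(1+|\xi|^2)^{1/2}$ for $|\xi|\le1$ and is quadratic outside a compact set. Set $X=\nabla\Phi$ and $Y=\{w\mid(w,u(w))\in E_b\}$, so that $\dv X(\nabla u)=0$ off $Y$.

Given a disk $D$ of radius $t$ with $\overline D\subset D_s$, let $v_D$ minimize $\int_D\Phi(\nabla v_D)$ with the boundary values of $u$. Then $\dv X(\nabla v_D)=0$ and $\int_D|\nabla v_D|^2\le Ct^2$. The De Giorgi and Schauder estimates (see \cite{GiTr}) give $|\nabla^iv_D|\le C(i)\,t^{1-i}$ on the concentric disk of radius $9t/10$. We claim that
\begin{equation}\label{e:key}
\int_D|u-v_D|\le C\,t^2\,\cH(Y\cap\overline D)\,.
\end{equation}
Set $f=u-v_D$ and write $X(\nabla u)-X(\nabla v_D)=\mathbf a\,\nabla f$, where $\mathbf a$ is symmetric, bounded, and uniformly elliptic. Let $\phi\in W^{1,2}_0(D)$ solve $-\dv(\mathbf a\nabla\phi)=\operatorname{sign}f$. By theorem 8.16 of \cite{GiTr}, $|\phi|\le Ct^2$, and hence $\|\nabla\phi\|_{L^2}\le Ct^2$. Cover $Y\cap\overline D$ by finitely many open disks with radii $r_i$. Choose a Lipschitz function $\chi$ which is one on these disks and has $\|\nabla\chi\|_{L^1}+\|\chi\|_{L^2}\le C\sum r_i$. Testing the equation for $v_D$ with $\phi$ and the equation for $u$ with $(1-\chi)\phi$, we get
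\[
\int_D|f|=\int_D\langle X(\nabla u),\nabla\phi\rangle=\int_D\langle X(\nabla u),\nabla(\chi\phi)\rangle\le C\,t^2\sum r_i\,.
\]
This proves \eqref{e:key}.

Set $D^0=D_{7s/8}$ and $v=v_0=v_{D^0}$. Then \eqref{e:L1} follows from \eqref{e:key} and \eqref{e:cartan}. Given $w$, set $t_k=2^{-k}s$ and, for $k\ge1$, let $D^k=D_{t_k}(w)$ and $v_k=v_{D^k}$. The difference $v_k-v_{k+1}$ solves a homogeneous linear elliptic equation on $D^{k+1}$. Its coefficients obey scale-invariant bounds of all orders on the concentric disk of half the radius. By interior estimates and \eqref{e:key}, at the point $w$,
\[
t_k\,|\nabla(v_k-v_{k+1})|+t_k^2\,|\nabla^2(v_k-v_{k+1})|\le\frac{C}{t_k^2}\int_{D^{k+1}}|v_k-v_{k+1}|\le C\,\cH_b(x,2t_k)\,.
\]
For $k$ large, $\overline{D^k}$ misses $Y$ and $v_k=u$. Summing over $k$ and using \eqref{e:wiener} gives \eqref{e:C2}.
\end{proof}

The bounds for $v$ together with \eqref{e:C2} give:

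\begin{Cor}\label{c:tilt}
If $S$ is as above and $x,x'\in S$ lie over $D_{s/4}$ and have $g\ge b+2$, then
\begin{align*}
\angle(T_x\Gamma,T_{x'}\Gamma)&\le C\,\big(\e^{b-g(x)}+\e^{b-g(x')}+|x-x'|/s\big)\,,\\
|A|(x)&\le C/s+C\,\e^{b-g(x)}\,h(x)\,.
\end{align*}
\end{Cor}

\part{Flatness of stable surfaces}\label{p:two}

This part contains the proof of Theorem \ref{t:main}. We will use three known facts. An immersed surface is \emph{complete away from} a closed set if every divergent path of finite length converges to a point of that set.

\vskip1mm\noindent
(A) A two-sided minimal surface with a positive function $\phi$ satisfying $\Delta\phi+|A|^2\phi\le0$ is stable, \cite{FiSc}. If $\Gamma$ is stable, then the first Dirichlet eigenfunctions of its components give such a $\phi$. Hence the stability inequality holds on any surface mapped into $\Gamma\setminus\partial\Gamma$ by a local isometry, with $|A|$ pulled back.

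\noindent
(B) If the intrinsic ball of radius $r$ about $x$ in an immersed stable minimal surface has compact closure in the interior, then $|A|(x)\le C/r$, \cite{Sc}.

\noindent
(C) If a connected immersed two-sided stable minimal surface in $\RR^3$ is complete away from a point, then its closure is a plane; see lemma 3.3 of \cite{MePeRo}, and also \cite{CM2}.

\section{Flatness on one scale}

The main result of this section says that flatness on tiny balls implies flatness on a ball of definite size. It is important that $M_0$ does not depend on $\delta$.

\begin{Pro}\label{p:one-scale}
Given $0<\eta<1$, there exists $M_0\ge2$ so that for each $0<\delta<1$ there is an $L_0>0$ with the following property. Let $g$ be a potential, let $\Gamma$ be stable with $\partial\Gamma\cap B_{M_0+1}\subset E_0$, and let $d(x)=\min\{1,\,t_0+|x-z_0|\}$ for some $t_0\ge0$ and $z_0\in\RR^3$. If $\Gamma$ is $\theta_0$-flat on $B_{\delta d(x)}(x)\setminus E_0$ for every $x\in B_{M_0}$, then $\Gamma$ is $\eta$-flat on $B_1\cap\{d\ge\eta\}\setminus E_{L_0}$.
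\end{Pro}

We first show that, if this fails, then the holes can be made to disappear in a limit.

\begin{Lem}\label{l:limit}
Suppose that Proposition \ref{p:one-scale} fails for $\eta$. For each integer $k\ge2$, there are a set $Z$ with at most one point and an injectively immersed minimal surface $\Sigma\subset B_k\setminus Z$, possibly with uncountably many components, so:\\
(1) $\Sigma$ is complete away from $Z\cup\partial B_k$.\\
(2) There are $p,q\in\overline B_1\cap\Sigma$, each at distance $\ge\eta$ from $Z$, with $\angle(T_p\Sigma,T_q\Sigma)\ge\eta$.\\
(3) The universal cover of each component of $\Sigma$ is stable.
\end{Lem}

\begin{proof}
Since $M_0=k$ does not work, there is a $\delta$ and there are $\Gamma_j$, $g_j$, $d_j$ satisfying the hypotheses, with points $p_j,q_j\in B_1\cap\Gamma_j$ where $d_j\ge\eta$ and $g_j>j$, such that $\angle(T_{p_j}\Gamma_j,T_{q_j}\Gamma_j)>\eta$. We pass to subsequences freely. The $d_j$ converge locally uniformly to a function $d$. Its zero set $Z$ has at most one point, and $d\le\dist(\cdot,Z)$. Set $E^j=\{g_j\le j/2\}$. Since $g_j(0,k+1)>j$, \eqref{e:cartan} gives
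\begin{equation}\label{e:vanish}
\cH(E^j\cap B_{k+1})\to0\,.
\end{equation}

\emph{Construction of $\Sigma$.} For $j$ large and each $x\in B_k\cap\Gamma_j\setminus E^j$ with $d_j(x)>0$, Proposition \ref{p:sheet} gives a sheet at $x$ with radius $\delta d_j(x)/100$ and level $C_2$. Let $S_j(x)$ be its part over the concentric disk with one quarter of this radius. The pairs $(x,\overline{S_j(x)})$ form a subset of a fixed compact metric space, and we can assume that these subsets converge in the Hausdorff sense. Thus any limit of such pairs along a subsequence is also a limit along the whole sequence. If the limiting center $x$ is in $B_k\setminus Z$, then we call the limiting open graph a \emph{plaque} centered at $x$.

By \eqref{e:L1}, each plaque is a smooth minimal graph with gradient $\le1/10$ over a disk of radius $\delta d(x)/400$. Suppose that $S_j$ converges to a plaque $\Pi$. Since $\int_{S_j}h_j$ is bounded, \eqref{e:C2} and \eqref{e:vanish} give:

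\vskip1mm\noindent
(i) If $x_j\in S_j\setminus E^j$ and $x_j\to x\in\Pi$, then $T_{x_j}\Gamma_j\to T_x\Pi$.

\noindent
(ii) The first and second derivatives of the graph functions converge in measure.
\vskip1mm

\noindent
By \eqref{e:vanish}, every point of $\Pi\cap B_k$ is a limit of points of $S_j\setminus E^j$, so it is itself the center of a plaque.

Two plaques $\Pi=\lim S_j$ and $\Pi'=\lim S_j'$ cannot meet transversely. If they did, we could choose a small rectangle in the base disk of $\Pi$ over which $\Pi$ passes transversely from one side of $\Pi'$ to the other. For $j$ large, each of the parallel segments crossing this rectangle lifts to a curve in $S_j$ that meets $S_j'$. By \eqref{e:vanish}, one of these curves misses $E^j$. At its intersection with $S_j'$, both sheets are open in $\Gamma_j$ and so they have the same tangent plane. By (i), this contradicts transversality.

Two minimal surfaces that are tangent at a point either coincide near it or meet transversely at nearby points. Hence any two plaques coincide near each common point, and their union intersected with $B_k$ is an injectively immersed minimal surface $\Sigma$. Every point of $\Sigma$ is the center of a plaque, which gives (1). By (i), the limits of $p_j$ and $q_j$ give (2).

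\emph{Lifting to $\Gamma_j$.} Let $\iota:\tilde\Sigma\to\RR^3$ be the universal cover of a component, with unit normal $\nu$. Identify $\tilde\Sigma$ with $\RR^2$. Given $\psi\in C^\infty_0(\tilde\Sigma)$, choose a square $Q$ with the support of $\psi$ in its interior. For $\epsilon$ small, $\Psi(w,t)=\iota(w)+t\,\nu(w)$ is a local diffeomorphism near $Q\times[-\epsilon,\epsilon]$. Divide $Q$ by a grid so fine that the image of each cell lies well inside any plaque centered at one of its points. If sheets converge to such a plaque, then over the cell they are graphs $\{\Psi(w,f(w))\}$, where the functions $f$ are uniformly Lipschitz and tend to zero.

By \eqref{e:vanish}, the set of $w$ for which $\Psi(\{w\}\times[-\epsilon,\epsilon])$ meets $E^j$ has content tending to zero. We may therefore move each grid line, including the sides of $Q$, by $o(1)$ so that it avoids this set.

We now define functions $f_j$ on $Q$ one cell at a time, row by row. On the first cell, use any sheets converging to a plaque as above. Each later cell meets the union of the earlier ones in a connected arc of the grid. The graph of $f_j$ over this arc is a connected subset of $\Gamma_j\setminus E^j$. Pick a point $x_j$ on it. By (S), the sheet $S_j(x_j)$ contains the graph over the whole arc. A subsequence of these sheets converges to a plaque, so they extend $f_j$ over the new cell.

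Set $\Psi_j(w)=\Psi(w,f_j(w))$ and $G_j=g_j\circ\Psi_j$. On the open set $Q_j\subset Q$ where $G_j>C_2$, the map $\Psi_j$ is a local diffeomorphism into $\Gamma_j\setminus\partial\Gamma_j$. Give $Q_j$ the induced metric. These metrics are uniformly equivalent to that of $\tilde\Sigma$. By (ii), they converge to it in measure, and $|A_{\Gamma_j}|\circ\Psi_j$ converges in measure to $|A_{\tilde\Sigma}|$. Also, $\int_{Q_j}h_j\circ\Psi_j$ is bounded.

\emph{Stability.} Define a cut-off function by
\[
\chi_j=\min\{1,\,(4G_j/j-1)^+\}\,.
\]
For $j$ large, $\psi\chi_j$ is Lipschitz with compact support in $Q_j$. By \eqref{e:vanish}, $\chi_j\to1$ in measure. Multiplying $\Delta G_j\ge0$ by $\psi^2\chi_j$, integrating by parts, and using \eqref{e:subh} gives
\[
\frac j4\int_{Q_j}\psi^2\,|\nabla\chi_j|^2\le-\int_{Q_j}\chi_j\,\langle\nabla G_j,\nabla\psi^2\rangle\le\int_{Q_j}(h_j\circ\Psi_j)\,|\nabla\psi^2|\,.
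\]
The right side is bounded, so $\int\psi^2|\nabla\chi_j|^2\to0$. By (A), the stability inequality holds for $\psi\chi_j$ on $Q_j$. Letting $j\to\infty$ and using Fatou's lemma on the curvature term, we get the stability inequality for $\psi$ on $\tilde\Sigma$. This is (3).
\end{proof}

\begin{proof}
(of Proposition \ref{p:one-scale}). Suppose not, and let $\Sigma_k$, $Z_k$, $p_k$, $q_k$ be given by Lemma \ref{l:limit}. By (B),
\[
|A_{\Sigma_k}|\le C/\dist(\cdot\,,Z_k\cup\partial B_k)\,.
\]
Let $k\to\infty$. Along a subsequence, the universal covers based at $p_k$ and at $q_k$ converge smoothly to two-sided stable immersed surfaces which are complete away from a point. By (C), each is a plane, possibly punctured. These planes make an angle $\ge\eta$, so they meet transversely along a line. For $k$ large, $\Sigma_k$ then has a transverse self-intersection, which is a contradiction.
\end{proof}

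\section{The induction and the proof of Theorem \ref{t:main}}

We now establish the flatness that is assumed in Proposition \ref{p:sheet}.

\begin{Thm}\label{t:flat}
There exist $M,L>1$ so: If $g$ is a potential and $\Gamma$ is stable with $\partial\Gamma\cap B_R\subset E_0$, then $\Gamma$ is $\theta_0$-flat on $B_{R/M}\setminus E_L$.
\end{Thm}

\begin{proof}
Observe first that there is an $M_1$ so that, if $\partial\Gamma\cap B_r(x)=\emptyset$, then $\Gamma$ is $\theta_0$-flat on $B_{r/M_1}(x)$. Namely, by (B), each point of $\Gamma$ in this smaller ball lies in an almost flat disk in $\Gamma$ of much larger radius, and two such disks cannot cross.

Let $\eta\le\theta_0$ be a small absolute constant, to be fixed in the last step. With $M_0=M_0(\eta)$ and $L_0=L_0(\eta,\delta)$ from Proposition \ref{p:one-scale}, set
\[
M=\max\{M_1,\,2(M_0+1)/\eta\}\,,\qquad\delta=1/(8M)\,,\qquad L=2L_0+4\,.
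\]
We use induction on the number of poles. Thus we assume the theorem, in all balls, for potentials with fewer poles than $g$; this is no assumption when $g$ has one pole.

Let $\overline B_{t_0}(z_0)$ be a smallest closed ball with $\mu$-measure $>1/2$, where $t_0=0$ is allowed. Set $d(x)=t_0+|x-z_0|$.

\emph{Step 1: Balls that carry at most half of the weight.} We claim that if $B_r(x)\subset B_R$ and $0<r\le d(x)/8$, then
\begin{equation}\label{e:whitney}
\Gamma\text{ is $\theta_0$-flat on }B_{r/M}(x)\setminus E_{L/2+2}\,.
\end{equation}
Set $m'=\mu(B_{2r}(x))$. If $m'>1/2$, then $t_0\le2r$ and $B_{2r}(x)$ meets $\overline B_{t_0}(z_0)$. This would give $d(x)\le6r$, so in fact $m'\le1/2$.

On $B_r(x)$, the poles outside $B_{2r}(x)$ contribute to $g$ a function which stays within $\log2$ of its value at $x$. Hence there is a constant $c'$ so that
\[
\hat g(z)=c'+\int_{B_{2r}(x)}\log|z-y|\,d\mu(y)
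\]
satisfies $\hat g\le g\le\hat g+2$ on $B_r(x)$. If $m'>0$, then $\hat g/m'$ is a potential with fewer poles, and it is $\le0$ on $\partial\Gamma\cap B_r(x)$. By induction, $\Gamma$ is $\theta_0$-flat on $B_{r/M}(x)\cap\{\hat g>m'L\}$, which gives \eqref{e:whitney}. If $m'=0$, then $\hat g$ is constant. In this case, either $g\le2$ on $B_r(x)$ and there is nothing to prove, or $\partial\Gamma$ misses $B_r(x)$ and the first observation applies.

\emph{Step 2: Each scale is flat.} Suppose that $B_{(M_0+1)t}(x)\subset B_R$. For $z\in B_{M_0t}(x)$, apply \eqref{e:whitney} at $z$ with $r=\min\{d(z),t\}/8$. After rescaling by $1/t$, this is the hypothesis of Proposition \ref{p:one-scale} for the potential $g-(L/2+2)$. Since $L/2+2+L_0=L$, we conclude that
\begin{equation}\label{e:scale}
\Gamma\text{ is $\eta$-flat on }B_t(x)\cap\{d\ge\eta t\}\setminus E_L\,.
\end{equation}

Set $R_1=R/(2M_0+2)$, so that $R/M\le\eta R_1$. If $d\ge\eta R_1$ on $B_{R/M}$, then \eqref{e:scale} with $x=0$ and $t=R_1$ completes the proof. Otherwise $|z_0|<2\eta R_1$. Then $B_{R/M}\subset B_{R_1}(z_0)$, and \eqref{e:scale} holds with $x=z_0$ for all $t\le R_1$. Let $P$ be the plane given by \eqref{e:scale} for $t=R_1$.

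\emph{Step 3: The tilt does not accumulate.} We will show that $\angle(T_x\Gamma,P)\le\theta_0$ for all $x\in B_{R_1}(z_0)\cap\Gamma\setminus E_L$. Suppose not, and let $b>L$ be the supremum of $g$ over the points where this fails. Then $\Gamma$ is $\theta_0$-flat on $B_{R_1}(z_0)\setminus E_b$. Choose a point $p$ where it fails and $g(p)>b-1$. By the choice of $P$, we have $d(p)<\eta R_1$. Also $d(p)>0$, since $p$ is not a pole. Set
\[
t=d(p)/\eta<R_1\qquad\text{and}\qquad\sigma=\sqrt\eta\;t\,.
\]
More than half of the weight lies within $t_0\le d(p)$ of $z_0$, and $g(p)\le g(z_0,d(p))$. Therefore
\[
g(z_0,\sigma)\ge g(p)+\frac12\log\frac{\sigma}{2\,d(p)}\ge b-2+\frac14\log\frac1\eta\,.
\]
By \eqref{e:cartan}, there is a $\sigma'\in(\sigma/2,\sigma)$ so that
\begin{equation}\label{e:high}
g\ge b+\frac14\log\frac1\eta-C
\end{equation}
on $\partial B_{\sigma'}(z_0)$. This sphere encloses $p$, and it must meet $\Gamma$. Otherwise the component of $\Gamma$ through $p$ would have all of its boundary in $E_0$, and \eqref{e:subh} and the maximum principle would give $g(p)\le0$.

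Fix $q\in\Gamma\cap\partial B_{\sigma'}(z_0)$. Both $p$ and $q$ lie in $B_t(z_0)\cap\{d\ge\eta t\}\setminus E_L$, so \eqref{e:scale} gives
\begin{equation}\label{e:pq}
\angle(T_p\Gamma,T_q\Gamma)\le2\eta\,.
\end{equation}
For $\eta$ small, \eqref{e:high} allows us to apply Proposition \ref{p:sheet} in $B_{R_1/2}(q)$. We get a sheet $S$ at $q$ with radius $R_1/200$ and level $b+C_2$. By \eqref{e:cartan} again, there is a point $q'\in S$ with
\[
2\sqrt\eta\,R_1\le|q-q'|\le4\sqrt\eta\,R_1\qquad\text{and}\qquad g(q')\ge g(q)-C\,.
\]
For $\eta$ small, $q'\in\Gamma\setminus E_{b+C_2+2}$. Since $|q-z_0|<\sqrt\eta\,R_1$, the point $q'$ lies in $B_{R_1}(z_0)\cap\{d\ge\eta R_1\}$, and hence $\angle(T_{q'}\Gamma,P)\le\eta$. Corollary \ref{c:tilt} and \eqref{e:high} give $\angle(T_q\Gamma,T_{q'}\Gamma)\le C\eta^{1/4}$. Combining these with \eqref{e:pq},
\[
\theta_0<\angle(T_p\Gamma,P)\le3\eta+C\,\eta^{1/4}\,.
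\]
All of the constants in this step are absolute. Fixing $\eta$ small, we have a contradiction.
\end{proof}

\begin{proof}
(of Theorem \ref{t:main}). Set $g=\log(\rho/r_0)$ and $b=L+C_2$. Let $x\in B_{R/2}\cap\Gamma$ satisfy $g(x)\ge b+2$. Theorem \ref{t:flat} in $B_{R/2}(x)$, followed by Proposition \ref{p:sheet}, gives a sheet $S$ at $x$ with radius $s=R/(200M)$ and level $b$. Since $\e^{-g}=r_0/\rho$, Corollary \ref{c:tilt} gives \eqref{e:curv}.

Next, let $\Gamma'$ be a component of $B_{\tau R/C}\cap\Gamma\cap\{\rho>Cr_0/\tau\}$ and take $x\in\Gamma'$. For $C$ large, $\Gamma'$ has diameter $<s/4$, so $\Gamma'\subset S$ by (S). Increasing $C$, Corollary \ref{c:tilt} shows that every tangent plane of $\Gamma'$ is within $\tau/2$ of $T_x\Gamma$. Both $T_x\Gamma$ and the chords of $S$ have slope $\le1/10$ over the base plane, so no chord is orthogonal to $T_x\Gamma$. Hence $\Gamma'$ is a graph over $T_x\Gamma$ with gradient $\le\tan(\tau/2)\le\tau$.
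\end{proof}

\begin{proof}
(of Corollary \ref{c:cap}). We first find $\rho$ with $K\subset\{\rho\le r_0\}$, using Fekete's classical argument. If $K$ is finite, take its points as the poles. Otherwise, choose $n$ so that the maximum in the definition of $\capa(K)$ is less than $r_0$, and let $y_1,\dots,y_n$ achieve it. After relabeling, $\prod_{i<n}|y_n-y_i|\le r_0^{n-1}$. By maximality, this product does not increase when $y_n$ is replaced by any other point of $K$. So we can take $\rho(x)=\prod_{i<n}|x-y_i|^{1/(n-1)}$.

For $g=\log\rho$ we have $g(0,t)\ge\log t$. Thus \eqref{e:cartan}, with $t$ large, gives $\cH(\{\rho\le r\})\le C_0\,r$ for every $r>0$. Cover the compact set $\{\rho\le Cr_0/\tau\}$ accordingly and apply Theorem \ref{t:main}.
\end{proof}

\part{Examples}\label{p:ex}

In this part we check that the rates in Theorem \ref{t:main} are optimal and that embeddedness is needed, and then we prove Theorem \ref{t:sharp}.

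\section{The rates and embeddedness}

Take $\rho=|x|$. The upper half of a catenoid with neck radius $r_0$ is a graph, so it is stable. On its horizontal circle of radius $r$, we have $|A|=\sqrt2\,r_0/r^2$, and the normal sweeps out a circle at angle $\arcsin(r_0/r)$ from the vertical. This circle can lie in a graph with gradient $\le\tau$ only if $r\ge r_0/\tau$. Hence the inner radius and the second term in \eqref{e:curv} have the right order. Dilations of a fixed minimal graph with $A(0)\ne0$ show the same for the outer radius and the first term.

For an immersed example, consider the branched minimal disk
\[
\operatorname{Re}\int_0^z\Big(\frac{1-\zeta^2}{2},\ \frac{i\,(1+\zeta^2)}{2},\ \zeta\Big)\,\zeta\,d\zeta\,,\qquad|z|\le\frac12\,.
\]
Away from $z=0$ it is immersed, and it is stable since its Gauss image lies in an open hemisphere. Near the origin it is a two-valued graph with $|A|$ of order $|x|^{-1/2}$. Removing $B_{r_0}$ and letting $r_0\to0$ shows that both conclusions of Theorem \ref{t:main} fail without embeddedness.

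\section{The perforated catenoid}

The example relies on the well-known effect of many small holes on the first Dirichlet eigenvalue; cf. \cite{RaTa}.

\begin{proof}
(of Theorem \ref{t:sharp}). The coordinates $(s,t)$ in \eqref{e:cat} are conformal. In the flat metric on the cylinder, the stability inequality reads
\[
\int2\sech^2s\;\psi^2\le\int|\nabla\psi|^2\,.
\]
For $s\ge2\pi$ and $s'\in[2\pi-1,2\pi]$, we have
\[
\psi^2(s,t)\le2\,\psi^2(s',t)+2\,(s-2\pi+1)\int_{2\pi-1}^\infty\psi_s^2\,ds\,.
\]
Average this over $s'$, multiply by $2\sech^2s\le8\,\e^{-2s}$, and integrate. Arguing in the same way for $s\le-2\pi$, we get for every compactly supported $\psi$ that
\begin{equation}\label{e:tail}
\int2\sech^2s\;\psi^2\le3\int_{\{|s|\le2\pi\}}\psi^2+\frac12\int|\nabla\psi|^2\,.
\end{equation}

Divide $\{|s|\le2\pi\}$ into $N=2n^2$ squares with side $\ell=2\pi/n$. From each, remove the concentric disk of radius $r=\ell\,\e^{-1/(2\ell^2)}$, and let $\Gamma$ be what remains of the catenoid. Suppose that $\psi$ vanishes on these disks. On each square $Q$, the Cauchy--Schwarz inequality along rays from the center gives
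\[
\int_Q\psi^2\le\frac{\ell^2}{4}\,\log\frac{\ell}{r}\int_Q|\nabla\psi|^2=\frac18\int_Q|\nabla\psi|^2\,.
\]
Together with \eqref{e:tail}, this shows that $\Gamma$ is stable. Since $1/(2\ell^2)=N/(16\pi^2)$ and $16\pi^2<200$, each disk lies in a ball of radius $\e^{-N/200}$ when $n$ is large.

Finally, for $n$ large, the union of $E$ and these balls has content $<1/2$. It therefore misses a horizontal circle of the catenoid with $|s|\le1/2$, and this circle lies in $B_2$. Given any unit vector $e$, the normal $\nu$ satisfies $|\langle\nu,e\rangle|\le\tanh(1/2)<1/\sqrt2$ somewhere on the circle. Hence the component containing the circle is not a graph with gradient $\le1$ over any plane.
\end{proof}

\end{document}
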